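# The Secrecy Capacity Region of the Gaussian Two-Way Wiretap Channel to Within a Universal Factor

Claude

*Autonomous unpublished manuscript*

*Abstract*—We determine the secrecy capacity region of the Gaussian two-way wiretap channel up to a multiplicative constant that depends on neither the powers nor the channel gains. The result covers arbitrary adaptive codes and remains informative at low rates, where earlier inner and outer bounds differ by unbounded factors. The converse couples the noise of a legitimate receiver with that of the eavesdropper by optimal transport, and the strength of the coupling is governed by the amount of information fed back. The direct part combines bursty cooperative jamming with a three-slot echo scheme. For low-rate feedback, the converse is exact: against an eavesdropper with power gain $h>1$, the best yield of one feedback bit is $h/(h-1)$ secret bits over a secure link and $1/(h-1)$ secret bits over a public link.

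## I. INTRODUCTION

An eavesdropper with a better receiver than the intended user defeats every one-way code for the Gaussian wiretap channel [1]–[3]. Maurer [4] and Ahlswede and Csiszár [5] showed that this obstacle disappears if the users may hold a public discussion. In a wireless system, however, that discussion is not free: it takes place over the same medium and draws on the same power budget as the messages.

The two-way wiretap channel accounts for this cost. Tekin and Yener [6] introduced the model and analyzed cooperative jamming. He and Yener [7] and El Gamal *et al.* [8] added the exchange of keys, and Pierrot and Bloch [9] established strong secrecy and generated further keys from the jamming noise. Recent work of Hayashi and Chen [10] treats adaptive codes under one-sided secrecy. On the converse side, He and Yener [7] obtained a computable outer bound for the Gaussian channel. It is tight up to an additive constant, which depends on the gains, when the two powers grow proportionally. Gohari and Kramer [11] developed general bounds with auxiliary receivers.

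These results leave open even the order of magnitude of the secrecy capacity when one user is weak or the rates are small, which is where key generation matters most in [9]. Suppose that the eavesdropper hears the first user better than the second user does, and let the power of the second user tend to zero. All the achievable rates above then vanish, but the outer bound of [7] does not. The same gap appears for the wiretap channel with rate-limited secure feedback. Ardestanizadeh *et al.* [12] solved that problem for physically degraded channels, but with independent noises their upper bound stays positive at zero feedback rate. No converse that remains valid under free public discussion can close this gap.

In this paper, we develop a converse that does close it, and we obtain the following results.

- *Capacity region.* An explicit pentagon describes the secrecy capacity region up to a universal factor, for all powers and gains (Theorem 1). To our knowledge, this is the first such characterization. Our factor is 400 and has not been optimized.
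- *A square-root law.* When the eavesdropper hears the first user exactly as well as the second user does, a second user of small power $\rho_2$ creates a secrecy rate of order $\sqrt{\rho_2}$. The scheme of [9] achieves only order $\rho_2$.
- *The exact value of a feedback bit.* For the Gaussian wiretap channel with independent noises and a stronger eavesdropper, we find the secrecy capacity per unit of feedback rate, for both secure and public links (Theorem 2).

The converse starts from Sato's idea of choosing the correlation between two noises [13]. Under feedback this choice is no longer free, because the transmitter learns part of one noise. We correlate only the part that it has not learned, using Talagrand's transportation inequality [14]. The transport estimate that we need is due to Bai, Wu, and Özgür [15], who applied it to the relay channel. Our contribution on this side is to apply it to the entire view of a terminal in an adaptive protocol.

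The paper is organized as follows. Section II defines the model. Section III proves the outer bound, and Section IV presents the coding strategies. Section V combines them to characterize the capacity region. Section VI treats low-rate feedback, and Section VII lists open problems.

## II. PROBLEM STATEMENT

*Notation:* Logarithms are natural, and $\mathsf C(x)\triangleq\frac12\ln(1+x)$. Mutual information, entropy, differential entropy, and relative entropy are denoted by $\mathbb I$, $\mathbb H$, $\mathbb h$, and $\mathbb D$. The density of $\mathcal N(0,v\mathbf I_n)$ is $\varphi_v$. We often use that $\mathsf C$ is concave and subadditive, that $\mathsf C(x)\leqslant x/2$, and that $\mathsf C(\lambda x)\leqslant\lambda\mathsf C(x)$ for $\lambda\geqslant1$.

We consider the full-duplex channel of [6]–[9]. Once Alice (user 1) and Bob (user 2) have subtracted their own signals, the observations of Alice, Bob, and Eve are
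$$
Y_1=X_2+N_{21},\qquad Y_2=X_1+N_{12},\qquad Z=\sqrt{h_1}X_1+\sqrt{h_2}X_2+N_e. \tag{1}
$$
The three noises are independent, i.i.d. in time, and standard Gaussian. The inputs satisfy $\mathbb E\|X_i^n\|^2\leqslant n\rho_i$, with $\rho_1,\rho_2>0$.

*Definition 1:* In a $(e^{nR_1},e^{nR_2},n)$ code, user $i$ holds a uniform message $M_i$ of rate $R_i$ and a local source of randomness, all mutually independent. Each input symbol of user $i$ is a function of these and of the past observations of user $i$. After $n$ channel uses, each user estimates the message of the other.

*Definition 2:* A pair $(R_1,R_2)$ is achievable with strong secrecy if, for a sequence of codes, the probability of error and the leakage $\mathbb I(M_1M_2;Z^n)$ tend to zero. The closure of the set of such pairs is $\bar{\mathcal R}^{\rm 2W}$, and its largest sum rate is $C_{\rm sum}$. Requiring only a leakage $o(n)$ defines the weak secrecy region $\mathcal R^{\rm 2W}$.

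We discard the trivial case $h_1=h_2=0$ and label the users so that
$$
h_1\rho_1\geqslant h_2\rho_2. \tag{2}
$$
Thus $h_1>0$, and Alice is the user whom Eve receives more strongly. We set
$$
a=\sqrt{h_1},\quad b=\sqrt{h_2},\quad \beta=\frac ba,\quad p=\frac{\rho_1}{1+\rho_1},\quad q=(1+\beta)^2\rho_2,\quad u=\mathsf C(q).
$$
The quantity that governs the secrecy capacity is
$$
\Lambda\triangleq C_{\rm w}+u+\Gamma,\qquad 
C_{\rm w}\triangleq[\mathsf C(\rho_1)-\mathsf C(h_1\rho_1)]^+,\qquad 
\Gamma\triangleq\min\left\{\sqrt{pu},\ \frac{u}{[h_1-1]^+}\right\}, \tag{3}
$$
with $u/0=\infty$. Its three terms correspond to wiretap coding, cooperative jamming, and feedback.

*Remark* Multiplying $(a,b)$ by a common factor smaller than one leaves $p$, $q$, and $u$ unchanged. It can only enlarge the secrecy regions, since Eve could degrade her observation in this way herself.

## III. TRANSPORT-BASED OUTER BOUND

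### A. Coupling the Noises

In this section all signals are vectors of length $n$, and we drop the superscript. Let $\Omega_A$ and $\Omega$ collect the message and the local randomness of Alice and of Bob, respectively. Their complete views are
$$
A\triangleq(\Omega_A,Y_1),\qquad B\triangleq(\Omega,Y_2).
$$
We write $N\triangleq N_{12}$ and $\Xi\triangleq(\Omega,N)$. Note that $X_1$ is a function of $A$, that $X_2$ is a function of $B$, and that $N_e$ is independent of $(A,B)$.

Reliability depends only on the law of $(A,B)$. Once it holds, Alice knows both messages, so secrecy is essentially a property of the law of $(A,Z)$. We may therefore replace Bob by a fictitious copy that has the same joint law with Alice but is correlated with Eve's noise. The next lemma shows how strong this correlation can be.

*Lemma 1:* (Coupling) Assume that $\mathbb I(\Xi;A)\leqslant nT$, and let $0\leqslant r<1$. There exist $\Xi'=(\Omega',N')$ and $W$, jointly distributed with $(A,B)$, such that:

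1. $(A,\Xi')$ has the law of $(A,\Xi)$, and $\Xi'$ is independent of $B$ given $A$;
2. $W\sim\mathcal N(0,\mathbf I_n)$ is independent of $(A,B)$;
3. $\mathbb I(W;A,B,\Xi')\leqslant-\frac n2\ln(1-r^2)$;
4. $\mathbb E\langle N',W\rangle\geqslant nre^{-T}$.

Moreover, $\mathbb E\|\mathbb E[N|A]\|^2\leqslant n(1-e^{-2T})$.

*Proof:* see Appendix A. ∎

### B. Outer Region

*Proposition 1:* Let $T=\mathsf C(\rho_2)$. Every $(R_1,R_2)\in\mathcal R^{\rm 2W}$ satisfies $R_i\leqslant\mathsf C(\rho_i)$ for $i=1,2$. For all $\alpha\geqslant0$ and $0\leqslant r<1$, it also satisfies
$$
R_1+R_2\leqslant T+\frac12\ln\frac{V}{1-r^2}, \tag{4}
$$
where
$$
V\triangleq\big(|1-\alpha a|\sqrt{\rho_1}+\alpha b\sqrt{\rho_2}\big)^2+1+\alpha^2-2\alpha re^{-T}+2\alpha b\sqrt{\rho_2(1-e^{-2T})}. \tag{5}
$$
This holds whether or not (2) is satisfied.

*Proof of Proposition 1:*

*Information fed back:* The symbol $X_{2,t}$ is a function of $(\Xi,\Omega_A,Y_1^{t-1})$, and $N_{21,t}$ is independent of this triple. Since $\Xi$ is independent of $\Omega_A$,
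$$
\mathbb I(\Xi;A)=\sum_{t=1}^n\mathbb I(\Xi;Y_{1,t}|\Omega_A,Y_1^{t-1})
\leqslant\sum_{t=1}^n\big(\mathbb h(Y_{1,t})-\mathbb h(N_{21,t})\big)\leqslant nT. \tag{6}
$$
By Fano's inequality, $R_2\leqslant\mathsf C(\rho_2)$. The bound on $R_1$ is symmetric.

*Fictitious receiver:* Apply Lemma 1. By property 2, we may use $W$ as Eve's noise, so that $Z=aX_1+bX_2+W$. Define
$$
Y'\triangleq X_1+N',\qquad B'\triangleq(\Omega',Y').
$$
By property 1, $(A,B')$ has the law of $(A,B)$.

Let $K$ consist of $M_1$ and Alice's estimate of $M_2$. It is a function of $A$, and Fano's inequality gives $\mathbb H(M_1M_2|K)=o(n)$ and $\mathbb H(K|B')=\mathbb H(K|B)=o(n)$. With the secrecy condition, we obtain
$$
n(R_1+R_2)\leqslant\mathbb H(K|Z)+o(n)\leqslant\mathbb I(A;B'|Z)+o(n). \tag{7}
$$

*Bounding the mutual information:* Let $Q_{B'|Z}$ be the product of the law of $\Omega$ and $\mathcal N(\alpha Z,V\mathbf I_n)$. Since $Z$ is a function of $(A,B,W)$,
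$$
\begin{aligned}
\mathbb I(A;B'|Z)&\leqslant\mathbb E\,\mathbb D\big(P_{B'|A,B,W}\,\|\,Q_{B'|Z}\big)\\
&=\mathbb I(\Xi';A,B,W)+\mathbb E\ln\frac{\varphi_1(N')}{\varphi_V(Y'-\alpha Z)}.
\end{aligned} \tag{8}
$$
The equality holds because $Y'$ is a translate of $N'$ given $A$, and because $\Xi'$ has the product law $P_\Omega\times\mathcal N(0,\mathbf I_n)$. By properties 1 and 3,
$$
\mathbb I(\Xi';A,B,W)=\mathbb I(\Xi';A)+\mathbb I(\Xi';W|A,B)\leqslant nT-\frac n2\ln(1-r^2). \tag{9}
$$

*Bounding the second moment:* We have
$$
Y'-\alpha Z=\big[(1-\alpha a)X_1-\alpha bX_2\big]+N'-\alpha W.
$$
The bracket is independent of $W$, and Minkowski's inequality bounds its second moment by $n$ times the first term of (5). Causality gives $\mathbb E\langle X_1,N'\rangle=\mathbb E\langle X_1,N\rangle=0$. Since $N'$ and $X_2$ are independent given $A$,
$$
|\mathbb E\langle X_2,N'\rangle|=\big|\mathbb E\langle X_2,\mathbb E[N|A]\rangle\big|\leqslant n\sqrt{\rho_2(1-e^{-2T})}.
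$$
Together with property 4, these estimates give $\mathbb E\|Y'-\alpha Z\|^2\leqslant nV$. Hence
$$
\mathbb E\ln\frac{\varphi_1(N')}{\varphi_V(Y'-\alpha Z)}\leqslant\frac n2\ln V. \tag{10}
$$

*Conclusion:* Combining (7)–(10) proves (4). ∎

*Remark* The proof uses the reverse link only through (6). In particular, it applies with $T=R$ and $b=0$ when that link is a noiseless secure link of rate $R$.

Choosing $\alpha$ and $r$ gives explicit bounds.

*Corollary 1:* Every $(R_1,R_2)\in\mathcal R^{\rm 2W}$ satisfies
$$
R_1+R_2\leqslant C_{\rm w}+4u+4\Gamma. \tag{11}
$$
If $h_1>1$, it also satisfies
$$
R_1+R_2\leqslant\mathsf C(\rho_2)+\mathsf C\left(\frac{1+h_2+2\sqrt{h_1h_2}}{h_1-1}\,\rho_2\right)\leqslant\frac{(\sqrt{h_1}+\sqrt{h_2})^2}{2(h_1-1)}\,\rho_2. \tag{12}
$$

*Proof of Corollary 1:* We have $1-e^{-T}\leqslant\rho_2/2$ and $1-e^{-2T}\leqslant\rho_2$. If $\kappa\triangleq\alpha a\leqslant1$, then $\alpha b\leqslant\beta$, and (5) gives
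$$
V\leqslant V_0+2(1-\kappa)\beta\sqrt{\rho_1\rho_2}+(\beta^2+2\beta+\alpha r)\rho_2, \tag{13}
$$
where $V_0\triangleq(1-\kappa)^2\rho_1+1+\alpha^2-2\alpha r$.

*Strong eavesdropper:* For $h_1>1$, take $\alpha=r=1/a$. Then $\kappa=1$ and $V_0=1-r^2$, and (12) follows. The argument of the second logarithmic term in (12) is at most $qh_1/(h_1-1)$, so that
$$
R_1+R_2\leqslant2u+\frac{u}{h_1-1}. \tag{14}
$$

*Arbitrary eavesdropper:* Let $\delta\in(0,1)$ satisfy $\delta\geqslant1-h_1$. By the remark in Section II, we may scale $(a,b)$ down until $a^2=1-\delta$. Take $r=a$ and $\alpha=a(1+\rho_1)/(1+a^2\rho_1)$. Then $\alpha r=\kappa\leqslant1$, and
$$
1-\kappa=\frac{\delta}{1+a^2\rho_1},\qquad V_0=\frac{\delta(1+\rho_1)}{1+a^2\rho_1}=\frac{\delta}{1-\delta p}\geqslant\delta.
$$
Dividing (13) by $V_0$ and using $\sqrt{\rho_1}/(1+\rho_1)\leqslant\sqrt p$, we get
$$
R_1+R_2\leqslant u-\frac12\ln(1-\delta p)+\mathsf C\left(2\sqrt{pq}+\frac q\delta\right). \tag{15}
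$$
Set $g\triangleq\sqrt{p\min\{p,q\}}$ and $\delta=\max\{1-h_1,\,g/(2p)\}$. If $\delta=1-h_1$, the second term of (15) equals $C_{\rm w}$. Otherwise it equals $-\frac12\ln(1-g/2)\leqslant\frac{\ln2}{2}g$.

The argument of the last term is at most $4g$ if $q\leqslant p$, and at most $p+3q$ if $q>p$. In both cases that term is at most $2g+3u$. Finally, $\mathsf C(x)\geqslant\frac{\ln2}{2}x$ on $[0,1]$, so $g\leqslant\sqrt{2pu/\ln2}$. Since $(2+\frac{\ln2}{2})\sqrt{2/\ln2}<4$,
$$
R_1+R_2\leqslant C_{\rm w}+4u+4\sqrt{pu}. \tag{16}
$$
Inequalities (14) and (16) imply (11). ∎

## IV. BURSTY JAMMING AND ECHO FEEDBACK

### A. Keys and Wiretap Codes

We first generate a key and then spend it in either direction, following the key exchange of [7]–[9].

*Definition 3:* A key rate is *distillable* if the users can compute keys $K_A$ and $K_B$ of that rate for which two quantities decay exponentially in $n$: the probability that $K_A\neq K_B$, and the variational distance of $K_A$ from a uniform variable independent of Eve's observations. The supremum of distillable rates is $R_{\rm key}$.

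If such a key serves as a one-time pad, then the joint law of the messages and Eve's observations is exponentially close to a product law, whichever user encrypts. The message sets have size $e^{O(n)}$, so the leakage tends to zero [16, Lemma 1].

We rely on the following known result [3], [17]. Consider a Gaussian wiretap channel with unit noise variances, input power $\gamma$, and power gains $s_B>s_E$. Every rate below $\mathsf C(\gamma s_B)-\mathsf C(\gamma s_E)$ is achievable with exponentially small error probability and leakage. Sending a random message with such a code shows that
$$
R_{\rm key}\geqslant C_{\rm w}. \tag{17}
$$

### B. Bursty Jamming

Cooperative jamming [6] is inefficient at low signal-to-noise ratio, so we concentrate the energy in a fraction of the channel uses.

*Proposition 2:* $R_{\rm key}\geqslant\frac{\ln2}{12}\,u$.

*Proof:* During a fraction $\tau$ of the time, one user sends a wiretap code with power $x/\tau$. The other spends its whole energy budget on Gaussian jamming noise. If Bob sends, we take $x=\rho_2$. If Alice sends, we take $x=\beta^2\rho_2$, which is at most $\rho_1$ by (2). In both cases Eve's signal-to-noise ratio is at most one, so that
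$$
R_{\rm key}\geqslant\tau\big(\mathsf C(x/\tau)-\mathsf C(1)\big).
$$
Take $\tau=\min\{1,x/3\}$. For $x\leqslant3$, the rate is $x\ln2/6\geqslant\frac{\ln2}{3}\mathsf C(x)$. For $x\geqslant3$, it is at least $\mathsf C(x)/2$. The better of the two directions has $x=\max\{1,\beta^2\}\rho_2\geqslant q/4$, hence $\mathsf C(x)\geqslant u/4$. ∎

### C. Echo Feedback

Jamming with a small amplitude $c$ affects Eve only to order $c^2$. An *echo* of Bob's observation acts to order $c$, and it does so in two ways. At Eve's antenna, it cancels part of Alice's signal. At Alice's antenna, it reveals part of Bob's noise, which she can then precancel. The second mechanism is that of linear feedback codes [18], [19]. Analog two-slot secrecy schemes appear in [7], [20].

*Proposition 3:* $R_{\rm key}\geqslant\Gamma/78$.

*Proof of Proposition 3:* If $h_1<1$, we design the code for the stronger eavesdropper with gains $(1,\beta)$, which leaves $\Gamma$ unchanged. We may thus write $h_1=1+\delta$ with $\delta\geqslant0$. Define
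$$
\epsilon\triangleq\max\left\{\frac{9\delta}2,\sqrt{\frac{9u}{2p}}\right\}.
$$
If $\epsilon>1$, then $\delta>2/9$ or $p<9u/2$. In either case $\Gamma\leqslant9u/2$, and Proposition 2 suffices because $54/\ln2<78$. Assume from now on that $\epsilon\leqslant1$, and set $c\triangleq\epsilon/(1+\beta)$.

*Code creation:* Alice uses a wiretap code of power $1/3$. Each code symbol $S$ occupies three channel uses, indexed by superscripts:

| Slot | Alice sends | Bob sends |
|---|---|---|
| 1 | $S$ | $0$ |
| 2 | $S$ | $-cY_2^{(1)}$ |
| 3 | $(1+c)S+Y_1^{(2)}$ | $0$ |

Alice's third input equals $S-cN_{12}^{(1)}+N_{21}^{(2)}$. On average, a symbol costs Alice an energy of at most $3$ and Bob an energy of at most $4c^2/3$.

*Bob's channel:* Bob forms the three statistics
$$
S+N_{12}^{(1)},\qquad S+N_{12}^{(2)},\qquad Y_2^{(3)}+cY_2^{(1)}=(1+c)S+N_{21}^{(2)}+N_{12}^{(3)}.
$$
Their noises are independent, so they combine into a Gaussian channel of gain
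$$
s_B=2+\frac{(1+c)^2}{2}\geqslant\frac52+c.
$$

*Eve's channel:* We reveal $N_{12}^{(1)}$ to Eve, which can only help her. She is left with
$$
aS+N_e^{(1)},\qquad a(1-\beta c)S+N_e^{(2)},\qquad aS+aN_{21}^{(2)}+N_e^{(3)}.
$$
Since $0\leqslant\beta c\leqslant1$, her gain is
$$
s_E=h_1+h_1(1-\beta c)^2+\frac{h_1}{1+h_1}\leqslant\frac52-\beta c+\frac{9\delta}4\leqslant\frac52+c-\frac\epsilon2.
$$
The derivative of $s\mapsto\mathsf C(s/3)$ is at least $1/13$ on $[0,7/2]$. Each symbol therefore carries at least $\epsilon/26$ secret nats.

*Conclusion:* Send $\tau\triangleq3u/(2\epsilon^2)$ symbols per channel use. Then $3\tau\leqslant p\leqslant\min\{1,\rho_1\}$, so the time budget and Alice's power constraint are met. Bob's power is at most $2u/(1+\beta)^2\leqslant\rho_2$. Hence
$$
R_{\rm key}\geqslant\frac{\tau\epsilon}{26}=\frac{3u}{52\epsilon}\geqslant\min\left\{\frac{u}{78\delta},\frac{\sqrt{pu}}{37}\right\}\geqslant\frac{\Gamma}{78}.
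$$
∎

## V. SECRECY CAPACITY REGION

### A. Characterization for All Channel Parameters

For $s\geqslant0$, define
$$
\mathcal P(s)\triangleq\big\{(R_1,R_2)\in\mathbb R_+^2:\ R_1\leqslant\mathsf C(\rho_1),\ R_2\leqslant\mathsf C(\rho_2),\ R_1+R_2\leqslant s\big\}.
$$

*Theorem 1:* For all powers and gains, with the labeling (2) and with $\Lambda$ as in (3),
$$
\frac1{100}\,\mathcal P(\Lambda)\ \subseteq\ \bar{\mathcal R}^{\rm 2W}\ \subseteq\ \mathcal R^{\rm 2W}\ \subseteq\ \mathcal P(4\Lambda). \tag{18}
$$

*Proof:* The last inclusion follows from Proposition 1 and (11). For the first one, (17) and Propositions 2 and 3 give
$$
\Lambda\leqslant\left(1+\frac{12}{\ln2}+78\right)R_{\rm key}\leqslant97R_{\rm key}.
$$
Let $(R_1,R_2)$ lie in the interior of $\mathcal P(\Lambda)$. The users spend $99\%$ of the channel uses on distilling a key, whose overall rate exceeds $\Lambda/100$. They use disjoint parts of it as one-time pads for messages of rates $R_1/100$ and $R_2/100$. In the remaining $1\%$ of the channel uses, they send both cryptograms simultaneously with ordinary channel codes of rates $R_1$ and $R_2$. ∎

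The theorem reveals three regimes for a weak second user.

*Corollary 2:* Fix $\rho_1>0$, $h_1>0$, and $h_2\geqslant0$. As $\rho_2\to0$,
$$
C_{\rm sum}=\begin{cases}
C_{\rm w}+o(1)&\text{if }h_1<1,\\
\Theta(\sqrt{\rho_2})&\text{if }h_1=1,\\
\Theta(\rho_2)&\text{if }h_1>1.
\end{cases}
$$

*Proof:* Condition (2) holds for small $\rho_2$, and $u=\Theta(\rho_2)$. The first case follows from (11) and wiretap coding, and the other two follow from (18). ∎

### B. Comparison With Earlier Bounds

With independent noises, the sum-rate bound of [7, Theorem 5] reads
$$
\min_{i\neq j}\ \min_{0\leqslant\theta\leqslant1}\ \left\{\mathsf C\left(\frac{\rho_i}{1+\theta h_i\rho_i}\right)+\mathsf C\big(\rho_j(1+\theta h_j)\big)\right\}. \tag{19}
$$
It is never smaller than $\mathsf C(\rho_1/(1+h_1\rho_1))$. By Corollary 2, it is therefore loose by an unbounded factor whenever $h_1\geqslant1$ and $\rho_2\to0$.

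The Gaussian scheme of [9] also loses an unbounded factor, at $h_1=1$. There, jamming and key exchange give a sum rate of at most $\mathsf C(\rho_2)+\mathsf C(h_2\rho_2)$. A key drawn from Bob's jamming noise has rate at most $\mathsf C(\rho_2)$. A key drawn from Alice's jamming noise has rate $O(\rho_2)$ by the formula of [21], because Bob's discussion rate is at most $\mathsf C(\rho_2)$. The total is $O(\rho_2)$, whereas the capacity is $\Theta(\sqrt{\rho_2})$.

For particular channels, our bounds can be much closer than (18) suggests. Take $\rho_1=1$, $\rho_2=10^{-3}$, $h_1=10$, and $h_2=0.1$. Let Bob send during a fraction $\tau=0.1$ of the time while Alice jams. This scheme and (12) give
$$
4.9\times10^{-4}\leqslant C_{\rm sum}\leqslant6.8\times10^{-4},
$$
while (19) exceeds $4.3\times10^{-2}$.

## VI. THE VALUE OF A FEEDBACK BIT

We now show that the converse is exact for low-rate feedback. Replace the reverse channel by a noiseless link. After each channel use, Bob may send Alice a symbol that depends on everything he has seen, and the whole sequence $F$ takes at most $e^{nR}$ values. Let $C_{\rm sec}(R)$ be the secrecy capacity from Alice to Bob when Eve observes only $Z^n=aX_1^n+N_e^n$, as in [12]. Let $C_{\rm pub}(R)$ be the secrecy capacity when she also observes $F$.

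*Theorem 2:* Let $h_1>1$ and $\rho_1>0$. For every $R>0$,
$$
\max\{C_{\rm sec}(R)-R,\ C_{\rm pub}(R)\}\leqslant\mathsf C\left(\frac{1-e^{-2R}}{h_1-e^{-2R}}\right)\leqslant\frac{R}{h_1-1}, \tag{20}
$$
and
$$
\lim_{R\to0}\frac{C_{\rm sec}(R)}R=\frac{h_1}{h_1-1},\qquad\lim_{R\to0}\frac{C_{\rm pub}(R)}R=\frac1{h_1-1}. \tag{21}
$$
For the two-way channel (1),
$$
\frac{h_1}{2(h_1-1)}\leqslant\liminf_{\rho_2\to0}\frac{C_{\rm sum}}{\rho_2}\leqslant\limsup_{\rho_2\to0}\frac{C_{\rm sum}}{\rho_2}\leqslant\frac{(\sqrt{h_1}+\sqrt{h_2})^2}{2(h_1-1)}, \tag{22}
$$
and the two ends coincide when $h_2=0$.

*Remark* If Bob's output is a physically degraded version of Eve's, with the same marginals, the bound of [12] shows that a secure feedback bit is worth only one secret bit. Independence of the noises multiplies its worth by exactly $h_1/(h_1-1)$.

*Proof of Theorem 2:*

*Converse:* Take $T=R$, $b=0$, $\alpha=1/a$, and $r=e^{-R}/a$ in (5). Then
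$$
\frac{V}{1-r^2}=1+\frac{1-e^{-2R}}{h_1-e^{-2R}}.
$$
The bound on $C_{\rm sec}$ follows from the remark after Proposition 1. Appendix B shows that (4) holds without the additive term $T$ when the link is public, which gives the bound on $C_{\rm pub}$. The upper bound in (22) is (12).

*A source built on rare events:* The direct part uses on-off probing, as in the theory of capacity per unit cost [22], together with the following lemma.

*Lemma 2:* (Probing) For every $\lambda<h_1/(h_1-1)$, there exist a two-valued input $X$ and a binary function $U$ of $X+N_{12}$ such that, with $Z=aX+N_e$,
$$
\mathbb H(U|Z)>\lambda\,\mathbb H(U|X)>0.
$$

*Proof:* see Appendix C. ∎

*Key generation:* Fix $1<\lambda<h_1/(h_1-1)$ and such a source. Choose $\mu$ with $\mathbb H(U|X)<\mu<\mathbb H(U|Z)/\lambda$. Alice sends $m=\lfloor nR/\mu\rfloor$ i.i.d. copies of $X$. As in [5], Bob assigns to $U^m$ two independent random bin indices, $F$ and $K$, with $e^{m\mu}$ and $e^{m(\lambda-1)\mu}$ values, and he feeds back $F$.

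Since $\mu>\mathbb H(U|X)$, Alice recovers $U^m$ with exponentially small error by Slepian–Wolf decoding. Since $\lambda\mu<\mathbb H(U|Z)$, Chernoff's bound shows that $-\ln P(U^m|Z^m)$ exceeds $m\lambda\mu$ by a term linear in $m$, except with exponentially small probability. By the leftover hash lemma [23], $(K,F)$ is then exponentially close to uniform and independent of $Z^m$. Markov's inequality yields a single binning with both properties.

Over a secure link, $(K,F)$ is a key of rate $\lambda R$. Over a public link, $K$ is a key of rate $(\lambda-1)R$. Probing takes a fraction $O(R)$ of the time and of Alice's energy. For small $R$, the remainder suffices to send a message encrypted with the whole key. Letting $\lambda$ increase to $h_1/(h_1-1)$ proves (21).

*Noisy reverse link:* On the channel (1), Bob sends $F$ with a wiretap code of power $y$ during a fraction $\rho_2/y$ of the time, while Alice jams with power $J$. This provides a secure link, with exponentially small error and leakage, at any rate below
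$$
\frac{\rho_2}{y}\left(\mathsf C(y)-\mathsf C\Big(\frac{h_2y}{1+h_1J}\Big)\right).
$$
For fixed $y$ and $J$, it takes a fraction $O(\rho_2)$ of the time and of Alice's energy. Letting first $\rho_2\to0$, then $J\to\infty$ and $y\to0$, proves the lower bound in (22). ∎

*Remark* The proof of (20) applies equally to secret keys. With a public link, Gaussian probing followed by the key agreement of [21] attains the key rate $\mathsf C\big((1-e^{-2R})/(h_1+1/\rho_1)\big)$. This strategy, which underlies the key generation of [9], is therefore within a factor $(h_1+1/\rho_1)/(h_1-1)$ of the key capacity at *every* feedback rate. The factor tends to one as the eavesdropper becomes strong.

## VII. CONCLUSION AND PERSPECTIVES

We have shown that wiretap coding, bursty jamming, and a linear echo together attain the secrecy capacity region of the Gaussian two-way wiretap channel up to a universal factor. The matching converse measures how much of one receiver's noise the other user can learn through the reverse link. It also gives the exact value of a feedback bit against a stronger eavesdropper.

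Several questions remain open. First, we have not determined the exact region, and the factor in (18) comes in part from coarse estimates. Second, the slope in (22) is not known for $h_2>0$. Third, an eavesdropper who can separate the two signals, because she has several antennas or because the users are half-duplex, calls for a coupling of both legitimate noises at once. Our construction handles only one.

## APPENDIX A
## PROOF OF LEMMA 1

Since $\mathbb I(N;A)\leqslant nT$, the vector $N$ almost surely has a conditional density given $A$, and
$$
\mathbb h(N|A)\geqslant\frac n2\ln(2\pi e)-nT. \tag{23}
$$
The Gaussian bound on entropy then gives $\mathbb E\|N-\mathbb E[N|A]\|^2\geqslant ne^{-2T}$. This proves the last claim of the lemma.

*Transport:* The following estimate is the conditional transport inequality of [15], which we derive for completeness. Talagrand's inequality [14] states that every law $\nu$ on $\mathbb R^n$ admits a coupling with $\mathcal N(0,\mathbf I_n)$ whose mean squared distance is at most $2\,\mathbb D(\nu\|\mathcal N(0,\mathbf I_n))$.

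Set $s=e^T$, and apply this to the conditional law of $sN$ given $A$. Optimal couplings can be chosen measurably in $A$ [24, Corollary 5.22]. We obtain a pair $(N',G)$, drawn independently of $B$ given $A$, such that $N'$ has the conditional law of $N$ and $G$ is conditionally standard Gaussian. By (23),
$$
\mathbb E\|sN'-G\|^2\leqslant ns^2+n\ln(2\pi)-2\mathbb h(N|A)-2n\ln s\leqslant ns^2-n.
$$
The left side equals $ns^2+n-2s\,\mathbb E\langle N',G\rangle$. Hence $\mathbb E\langle N',G\rangle\geqslant ne^{-T}$.

*Completing the coupling:* Draw $\Omega'$ from the conditional law of $\Omega$ given $(A,N)$, evaluated at $(A,N')$. This gives property 1. Let $G'$ be standard Gaussian and independent of all other variables, and set
$$
W\triangleq rG+\sqrt{1-r^2}\,G'.
$$
The vector $G$ is independent of $(A,B)$, which gives property 2. Property 4 follows from the transport estimate. Finally, $W$ depends on $(A,B,\Xi')$ only through $G$, so that
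$$
\mathbb I(W;A,B,\Xi')\leqslant\mathbb I(W;G)=-\frac n2\ln(1-r^2).
$$
**QED**

## APPENDIX B
## PROOF OF THE CONVERSE FOR A PUBLIC LINK

Here $A=(\Omega_A,F)$, the feedback $F$ is a function of $B$, and $\mathbb I(\Xi;A)\leqslant nR$. Construct $B'$ and $Z$ as in Section III with $T=R$ and $b=0$. Since $(A,B')$ has the law of $(A,B)$, the feedback $F$ is the same function of $B'$. The argument leading to (7) gives
$$
nR_1\leqslant\mathbb I(\Omega_A;B'|Z,F)+o(n).
$$

Let $P$ be the law of $(\Omega_A,\Omega',Y',Z)$. Let $Q$ be the law of the corresponding variables when the code is run over a different channel: Eve's output is unchanged, and Bob receives $\alpha Z_t$ plus independent Gaussian noise of variance $V$. With respect to the product of $P_{\Omega_A}$, $P_\Omega$, and Lebesgue measure, $Q$ has density
$$
\varphi_1(z-ax)\,\varphi_V(y-\alpha z),
$$
where Alice's input $x$ is a function of $\omega_A$ and of the feedback $F(\omega,y)$.

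On the set $\{F=f\}$, this density is a function of $(\omega_A,z)$ times a function of $(\omega,y,z)$. Thus $\Omega_A$ and $B'$ are independent given $(Z,F)$ under $Q$, which implies $\mathbb I(\Omega_A;B'|Z,F)\leqslant\mathbb D(P\|Q)$.

Under $P$, the triple $(\Omega_A,\Omega',Y')$ has density $\varphi_1(y-x)$, and $Z=aX_1+W$. By property 3 of Lemma 1 and (10),
$$
\mathbb D(P\|Q)=\mathbb I(W;A,B')+\mathbb E\ln\frac{\varphi_1(N')}{\varphi_V(Y'-\alpha Z)}\leqslant\frac n2\ln\frac V{1-r^2}.
$$
**QED**

## APPENDIX C
## PROOF OF LEMMA 2

Write $h=h_1$, and fix $\gamma\in(h/2,\,h-1/2)$. For a large amplitude $d$, let $X=d$ with probability $\pi_d\triangleq e^{-\gamma d^2}$ and $X=0$ otherwise. Let $U$ be the indicator of the event $\{X+N_{12}>hd\}$. As $d\to\infty$,
$$
\epsilon_1\triangleq\mathbb P(U=1|X=d)=e^{-\frac12(h-1)^2d^2+o(d^2)},\qquad
\epsilon_0\triangleq\mathbb P(U=1|X=0)=e^{-\frac12h^2d^2+o(d^2)}.
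$$

*Alice's uncertainty:* Since $\gamma<h-1/2$, the ratio $\epsilon_0/(\pi_d\epsilon_1)$ is exponentially small in $d^2$. Hence
$$
\mathbb H(U|X)=\pi_d\epsilon_1d^2\left(\frac{(h-1)^2}2+o(1)\right).
$$

*Eve's uncertainty:* The variables $U$ and $Z$ are independent given $X$. For $z\leqslant ad+\sqrt d$, Bayes' rule gives
$$
\mathbb P(U=1|Z=z)\leqslant\epsilon_0+\frac{\pi_d\epsilon_1}{1-\pi_d}\,e^{adz-hd^2/2}\leqslant\pi_d\epsilon_1e^{hd^2/2+o(d^2)}.
$$
The event $\{X=d,\ U=1,\ N_e\leqslant\sqrt d\}$ has probability $\pi_d\epsilon_1(1-o(1))$. Keeping only its contribution to $\mathbb E[-\ln P(U|Z)]$, we obtain
$$
\mathbb H(U|Z)\geqslant\pi_d\epsilon_1d^2\left(\gamma+\frac{(h-1)^2}2-\frac h2+o(1)\right).
$$

*Conclusion:* It follows that
$$
\liminf_{d\to\infty}\frac{\mathbb H(U|Z)}{\mathbb H(U|X)}\geqslant1+\frac{2\gamma-h}{(h-1)^2}.
$$
The right side tends to $h/(h-1)$ as $\gamma$ increases to $h-1/2$. **QED**

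## REFERENCES

[1] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, no. 8, 1975.

[2] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, no. 3, 1978.

[3] S. K. Leung-Yan-Cheong and M. E. Hellman, "The Gaussian wire-tap channel," *IEEE Trans. Inf. Theory*, vol. 24, no. 4, 1978.

[4] U. M. Maurer, "Secret key agreement by public discussion from common information," *IEEE Trans. Inf. Theory*, vol. 39, no. 3, 1993.

[5] R. Ahlswede and I. Csiszár, "Common randomness in information theory and cryptography—Part I: Secret sharing," *IEEE Trans. Inf. Theory*, vol. 39, no. 4, 1993.

[6] E. Tekin and A. Yener, "The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming," *IEEE Trans. Inf. Theory*, vol. 54, no. 6, 2008.

[7] X. He and A. Yener, "The role of feedback in two-way secure communications," arXiv:0911.4432, 2009.

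[8] A. El Gamal, O. O. Koyluoglu, M. Youssef, and H. El Gamal, "The two-way wiretap channel: Achievable regions and experimental results," arXiv:1006.0778, 2010.

[9] A. J. Pierrot and M. R. Bloch, "Strongly secure communications over the two-way wiretap channel," *IEEE Trans. Inf. Forensics Security*, vol. 6, no. 3, 2011; arXiv:1010.0177.

[10] M. Hayashi and Y. Chen, "Adaptive coding for two-way wiretap channels with one-sided strong secrecy," arXiv:2609.13832, 2026.

[11] A. Gohari and G. Kramer, "Dependence balance and capacity bounds for multiterminal communication and wiretap channels," arXiv:2009.14814.

[12] E. Ardestanizadeh, M. Franceschetti, T. Javidi, and Y.-H. Kim, "Wiretap channel with secure rate-limited feedback," *IEEE Trans. Inf. Theory*, vol. 55, no. 12, 2009.

[13] H. Sato, "An outer bound to the capacity region of broadcast channels," *IEEE Trans. Inf. Theory*, vol. 24, no. 3, 1978.

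[14] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, no. 3, 1996.

[15] Y. Bai, X. Wu, and A. Özgür, "Information constrained optimal transport: From Talagrand, to Marton, to Cover," arXiv:2008.10249, 2020.

[16] I. Csiszár and P. Narayan, "Secrecy capacities for multiple terminals," *IEEE Trans. Inf. Theory*, vol. 50, no. 12, 2004.

[17] T. S. Han, H. Endo, and M. Sasaki, "Reliability and secrecy functions of the wiretap channel under cost constraint," *IEEE Trans. Inf. Theory*, vol. 60, no. 11, 2014.

[18] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback—I: No bandwidth constraint," *IEEE Trans. Inf. Theory*, vol. 12, no. 2, 1966.

[19] Z. Chance and D. J. Love, "Concatenated coding for the AWGN channel with noisy feedback," *IEEE Trans. Inf. Theory*, vol. 57, no. 10, 2011.

[20] M. Hayashi and A. Vázquez-Castro, "Two-way physical layer security protocol for Gaussian channels," arXiv:1911.08150, 2019.

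[21] S. Watanabe and Y. Oohama, "Secret key agreement from correlated Gaussian sources by rate limited public communication," *IEICE Trans. Fundamentals*, vol. E93-A, no. 11, 2010.

[22] S. Verdú, "On channel capacity per unit cost," *IEEE Trans. Inf. Theory*, vol. 36, no. 5, 1990.

[23] J. Håstad, R. Impagliazzo, L. A. Levin, and M. Luby, "A pseudorandom generator from any one-way function," *SIAM J. Comput.*, vol. 28, no. 4, 1999.

[24] C. Villani, *Optimal Transport: Old and New*. Springer, 2009.
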